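\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
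\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{On the geometry of regions with local modular flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A boost field on a spacelike region $S$ is a vector field which agrees to
first order with a Lorentz boost along the edge $\partial S$. Jensen, Sorce
and Speranza conjectured that the corresponding flux of the stress tensor
generates the modular group of a normal state on the local algebra of $S$.
We disprove this for the free scalar field in every spacetime dimension
$d \geq 4$, even if the boost field and the Cauchy surface may be chosen
freely. If such a state exists, then the blow-up of the boost field at each
point of the edge is tangent to a geodesic in the dilation space of conformal
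wedges, and this forces the edge to be totally umbilic. We also show that the
bound on $d$ is sharp: for $d \leq 3$, every stable time-symmetric boost field
in Minkowski space is modular for the massive field. For $d = 4$ we determine
which of them are.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a relatively compact open subset with smooth boundary in a Cauchy
surface of a $d$-dimensional spacetime $M$. We call a vector field $\xi$ along
$S$ a {\it boost field} if it points to the future side of $S$ and agrees to
first order with a Lorentz boost along the {\it edge} $\partial S$. The flux
\[ H_\xi = \int_S T_{ab}\,\nu^a \xi^b \]
of the stress tensor, where $\nu$ is the unit normal, generates a flow on the
fields localized in $S$. Our aim is to decide, for the free scalar field, when
this flow is the modular group of a normal state on the von Neumann algebra
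$\cM(S)$ of the region.

The classical examples of geometric modular groups are those of wedges
(\cite{BW75}) and, for the massless field, of double cones (\cite{HL82}).
Modular flows which act geometrically on a whole spacetime region are rare,
because under natural assumptions they must be conformal (\cite{So24}). The
flow of $H_\xi$ is geometric only infinitesimally at $S$, so that this
restriction does not apply to it. Jensen, Sorce and Speranza conjectured that it
is always modular, and they based their construction of type II algebras and
generalized entropies for general subregions on this assumption (\cite{JSS23}).
In two-dimensional conformal field theory, states with prescribed geometric
modular flow are constructed in \cite{CCCM25}. The recent survey \cite{Re26}
lists the existence of such {\it instantaneously geometric} modular flows as an
open problem. We prove the following.
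\begin{itemize}
\item For $d \geq 4$, on any globally hyperbolic spacetime, the flow of $H_\xi$
can be modular only if the edge is totally umbilic in $M$. Unless the coupling
is conformal, the edge must be totally geodesic (Theorem~\ref{thm:main}).
So the conjecture fails for every other region, for all choices of $\xi$
and of the Cauchy surface through the edge.
\item For $d \leq 3$, the massive field, and a region $S$ in a spacelike
hyperplane of Minkowski space, every boost field $\xi = N\nu$ with positive
energy is modular. For $d = 4$ this holds if and only if the coupling is
conformal and the Hessian of $N$ is scalar along the edge
(Theorem~\ref{thm:exist}).
\end{itemize}
In particular, the double cones are the only bounded regions with connected
edge in four-dimensional Minkowski space that carry such a modular flow
(Corollary~\ref{cor:class}).

Our obstruction can be phrased in the language of Neeb's paper \cite{Ne18}. There a standard subspace
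is identified with the representation of $\R^\times$ formed by its modular
objects. Modular data thus become points of a space on which dilation groups
act by conjugation, and one studies the geodesics that these groups preserve.
The conformal wedge domains form a finite dimensional space of this kind. We
let the scalar dilations at a point of the edge act on a hypothetical modular
flow. This produces a curve of flows which starts at the boost of a wedge, and
we show that it has to be tangent to one of Neeb's geodesics. What we use from
\cite{Ne18} is this terminology; the estimates do not depend on its theorems.
Scaling limits at the boundary of a region were used in modular theory by
Fredenhagen (\cite{Fr85}). Our obstruction lies in the first correction to
that limit.

In Section~\ref{sec:1} we recall quasifree states, give the conjecture a
precise form and describe the relevant geodesics.

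In Section~\ref{sec:2} we prove the obstruction. A modular flow changes the
covariance of a quasifree state only by a Hilbert--Schmidt form. Near the edge
there are about $\eps^{2-d}$ independent modes of size $\eps$, and the tangent
vector of our curve changes the covariance of each of them by an amount of
order $\eps$. Summing $\eps^{4-d}$ over dyadic scales explains the threshold
$d = 4$. It is known that evolutions along non-Killing vector fields often fail
to be unitarily implementable (\cite{He96}, \cite{TV99}). Those results concern
a given evolution, whereas ours excludes a region altogether. The divergence
for $d = 4$ is logarithmic, and it resembles the extrinsic curvature term that
Solodukhin found in the entanglement entropy (\cite{Sol08}).

In Section~\ref{sec:3} we prove existence. The candidate is the thermal state of
the metric $-N^2 dt^2 + d\bx^2$, which we describe by a Wick rotation, as one
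does for the Hartle--Hawking state (\cite{Sa15}). This metric differs from the
Minkowski metric and in general does not extend smoothly to the edge, so that
the local normality theorems of \cite{EF74} and \cite{Ve94} do not apply. We
compare the two euclidean geometries directly. The computation needed for this
is carried out in an appendix, which follows the open problems in
Section~\ref{sec:4}.

\section{Quasifree states and boost fields}
\label{sec:1}

This section collects the structures we work with. We write $d = n+1$ and use
the signature $(-,+,\ldots,+)$. Complex scalar products are linear in the
second argument, and $C$ denotes constants that may change from line to line.

\subsection{Quasifree states}

\begin{definition}
Let $(\cD,\sigma)$ be a real symplectic space. A {\it one-particle map} is a
real linear map $L \colon \cD \to \cH$ into a complex Hilbert space with
$\operatorname{Im}\la Lf,Lf'\ra = \sigma(f,f')$. Its {\it covariance} is
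$\mu(f,f') := \operatorname{Re}\la Lf,Lf'\ra$. It defines the {\it quasifree
state}
\[ \omega(W(f)) := e^{-\mu(f,f)/4} \]
on the Weyl algebra, where $W(f)W(f') = e^{-i\sigma(f,f')/2}W(f+f')$. We identify
the real Hilbert space completion $V$ of $(\cD,\mu)$ with
$\overline{L\cD} \subseteq \cH$. A bilinear form on a pair of Hilbert spaces is
called {\it Hilbert--Schmidt} if the operator representing it has this property.
\end{definition}

Let $L_0, L_1$ be one-particle maps with covariances $\mu_0,\mu_1$, and let $V$
be the completion for $\mu_0$. If $L_j$ is bounded on $V$, we extend it complex
linearly to $V \otimes_\R \C$ and put $|L_j| := (L_j^*L_j)^{1/2}$ on this space.

\begin{theorem} \label{thm:ay} {\rm(Araki--Yamagami, \cite{AY82, AY81})}
\begin{itemize}
\item[\rm(a)] The states defined by $L_0$ and $L_1$ are quasi-equivalent if and
only if $\mu_0$ and $\mu_1$ define equivalent norms and $|L_1|-|L_0|$ is
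Hilbert--Schmidt. In this case $\mu_1-\mu_0$ is a Hilbert--Schmidt form on $V$.
\item[\rm(b)] Bounded operators $A, A'$ between two Hilbert spaces satisfy
$\|\,|A|-|A'|\,\|_2 \leq \sqrt 2\,\|A-A'\|_2$ for the Hilbert--Schmidt norm.
\end{itemize}
\end{theorem}

\begin{lemma} \label{lem:crit}
Suppose that $\sigma$ is non-degenerate on $V$ and that there is a bounded
complex linear operator $\Xi \colon \cH_0 \to \cH_1$ for which
\[ L_1 - \Xi L_0 \quad \mbox{ and } \quad (\Xi^*\Xi - 1)L_0 \]
are Hilbert--Schmidt on $V$. Then the two states are quasi-equivalent.
\end{lemma}

\begin{proof}
The assumptions imply that $L_1$ is bounded on $V$ and that $\mu_1-\mu_0$ is
compact. If $f \in V$ and $L_1 f = 0$, then $\sigma(f,\cdot) = 0$, so that
$f = 0$. By the Fredholm alternative the two norms are equivalent. The operator
$(|\Xi|-1)L_0 = (|\Xi|+1)^{-1}(\Xi^*\Xi-1)L_0$ is Hilbert--Schmidt. Modulo
Hilbert--Schmidt operators, Theorem~\ref{thm:ay}(b) therefore gives
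\[ |L_1| \equiv |\Xi L_0| = \big|\,|\Xi|L_0\big| \equiv |L_0|, \]
and Theorem~\ref{thm:ay}(a) applies.
\end{proof}

\subsection{Boost fields and their flows}

Let $(M,g)$ be a globally hyperbolic spacetime and $\Sigma \subseteq M$ be a
smooth spacelike Cauchy surface with future unit normal $\nu$. We fix a
relatively compact open subset $S \subseteq \Sigma$ with smooth boundary. For a
mass $m \geq 0$ and a coupling $\zeta \in \R$, we consider the Klein--Gordon
operator $K := -\Box + m^2 + \zeta R$ and the stress tensor
\[ T_{ab} = \nabla_a\phi\nabla_b\phi
- \tfrac12 g_{ab}(\nabla^c\phi\nabla_c\phi + m^2\phi^2)
+ \zeta(G_{ab} + g_{ab}\Box - \nabla_a\nabla_b)\phi^2. \]
The {\it conformal coupling} is $\zeta_n := \frac{n-1}{4n}$. The Cauchy data
$f = (u,v) = (\phi,\nu\phi)|_\Sigma$ supported in $S$ form the symplectic space
\[ \cD(S) := C^\infty_c(S,\R)^2, \qquad \sigma(f,f') := \int_S (uv' - u'v). \]

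We fix a quasifree Hadamard state $\omega$ with covariance $\mu$, and we write
$\cM(S)$ for the von Neumann algebra generated by the Weyl algebra of $\cD(S)$
in the GNS representation of the restriction of $\omega$.

\begin{example} \label{ex:vac}
In Minkowski space we always take the vacuum. Then $V$ is the standard subspace
of the region and $\cM(S)$ is the usual local algebra. For
$\Sigma = \{0\} \times \R^n$ we have
\[ \mu(f,f') = \la u,\varpi u'\ra + \la v,\varpi^{-1}v'\ra
\quad \mbox{ with } \quad \varpi := (m^2-\Delta)^{1/2}. \]
For $m = 0$ and $n \geq 2$ we denote this form by $\mu^0$.
\end{example}

\begin{definition} \label{def:boost}
A {\it boost field} is a smooth section $\xi = N\nu + X$ of
$TM|_{\overline S}$, with $X$ tangent to $\Sigma$, such that $N > 0$ on $S$ and
\[ N = 0, \quad |\nabla N| = 1, \quad X = 0, \quad \nabla X = 0
\quad \mbox{ on } \quad \partial S. \]
\end{definition}

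Up to a constant factor, the restrictions to $\overline S$ of the vector fields
considered in \cite{JSS23} have these properties. The components $T_{ab}\nu^a$
depend only on the Cauchy data, and integration by parts gives
\begin{equation} \label{eq:ham}
H_\xi(f) = \int_S \Big(\tfrac12 N(v^2 + |\nabla u|^2) + v\,Xu + c\,uv
+ \tfrac12 w u^2\Big).
\end{equation}
The functions $c$ and $w$ are linear in the $2$-jet of $\xi$, with coefficients
depending smoothly on $m^2$ and on finite jets of $g$ and $\Sigma$. For a
hyperplane in Minkowski space,
\begin{equation} \label{eq:cw}
c = 2\zeta\Div X \quad \mbox{ and } \quad w = m^2N - 2\zeta\Delta N.
\end{equation}
Hamilton's equations read $\dot f = Af$, where
\begin{equation} \label{eq:gen}
A(u,v) = \big(Nv + Xu + cu,\ \Div(N\nabla u) - wu + \Div(vX) - cv\big).
\end{equation}
If $\xi$ is the restriction of a Killing field, then $A$ corresponds to the
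derivative of solutions along $\xi$, for every value of $\zeta$.

Eliminating $v$ leads to a wave equation with lower order terms for the metric
$-N^2dt^2 + |d\bx + X\,dt|^2$ on $\R \times S$. As
$N + |X| \leq C\dist(\cdot,\partial S)$, no causal curve reaches the edge in
finite time. Hence $A$ generates a symplectic one-parameter group
$(T_t)_{t \in \R}$ on $\cD(S)$. The flow of $H_\xi$ on the Weyl algebra is
$\alpha_t(W(f)) := W(T_{-t}f)$.

\begin{definition}
We call a boost field {\it normal} if every $\alpha_t$ extends to an
automorphism of $\cM(S)$. We call it {\it modular} if, in addition,
$(\alpha_{-2\pi t})_{t \in \R}$ is the modular group of a faithful normal state
on $\cM(S)$.
\end{definition}

The conjecture of \cite{JSS23} predicts that the boost fields considered there
are modular. Our definition does not require the state to be quasifree or
Hadamard, and it imposes no condition on the complement of $S$. Normality is
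weaker still. It would also follow from the existence of a weight instead of a
state, at any temperature.

\subsection{Geodesics of conformal wedges}
\label{subsec:geo}

On Minkowski space $\R^{1,n}$ we consider the boost and the special conformal
vector fields
\[ h := x^1\partial_0 + x^0\partial_1 \quad \mbox{ and } \quad
k_a(x) := 2\la a,x\ra x - \la x,x\ra a, \quad a \in \R^{1,n}. \]
Together with the reflection $j := \operatorname{diag}(-1,-1,1,\ldots,1)$, the
flow of $h$ defines a homomorphism from $\R^\times$ to the conformal group. Its
conjugacy class is a dilation space in the sense of \cite{Ne18}, whose points
correspond to the conformal images of the wedge $\{x^1 > |x^0|\}$. The orbit of
the base point under a one-parameter group reversed by $j$ is a geodesic of this
space.

Let $\Pi := \R e_0 + \R e_1$. The fields $k_a$, $a \in \Pi$, commute, they are
reversed by $j$, and $\operatorname{ad} h$ acts invertibly on their span.
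Therefore the lines
\begin{equation} \label{eq:geo}
\eps \mapsto h + \eps k_a, \qquad a \in \Pi,
\end{equation}
are such geodesics. They are invariant under the scalar dilations, because the
pullback by $x \mapsto rx$ fixes $h$ and multiplies $k_a$ by $r$.

\section{Blowing up the edge}
\label{sec:2}

In this section we assume that $n \geq 3$ and we fix a boost field $\xi$. We
shall compare its rescalings with the geodesics \eqref{eq:geo}. Two properties
of Hadamard states will be needed.
\begin{itemize}
\item[\rm(H1)] On data supported in a fixed compact subset of $\Sigma$, we have
$\mu(f,f) \leq C(\|u\|_{H^{1/2}}^2 + \|v\|_{H^{-1/2}}^2)$. For $n = 3$ see
\cite{Ve97}; in general this follows from the pseudodifferential form of the
covariance (\cite{Ge19}).
\item[\rm(H2)] Write points near the diagonal of $M \times M$ as $(x,y)$ with
$y = \exp_x(e(x)z)$, where $e$ is a local orthonormal frame and
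$z \in \R^{1,n}$. Up to a continuous function, the symmetric two-point
distribution $\Lambda$ is a finite sum $\sum_{l \geq 0} U_l(x,y)R_l(z)$. The
$U_l$ are smooth with $U_0 = 1 + O(|z|^2)$, the distribution $R_l$ is
homogeneous of degree $2l+1-n$ up to a logarithm, and $R_0$ is the symmetric
two-point distribution of the massless Minkowski vacuum (\cite{SV01},
\cite{Ge19}).
\end{itemize}
We normalize $\Lambda$ by $\mu(f,f') = \Lambda(K(\chi\phi),K(\chi\phi'))$. Here
$\phi,\phi'$ are the solutions with data $f,f'$, and $\chi$ is any smooth
function that passes from $0$ in the past to $1$ in the future on their supports.

\subsection{The tangent vector of the blow-up}

For $p \in \partial S$ we choose normal coordinates $x = (x^0,\bx)$ of $M$ at
$p$ such that, at $p$, we have $\partial_0 = \nu$ and $\partial_1$ is the inner
unit normal of $\partial S$ in $\Sigma$. On $\Sigma$ we then have
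$x^0 = O(|\bx|^2)$, and we use $\bx$ as a chart. By Definition~\ref{def:boost},
\begin{equation} \label{eq:theta}
\xi = h + \theta(\bx) + O(|\bx|^3) \quad \mbox{ along } \quad \overline S,
\end{equation}
where $\theta = \theta_p \colon \R^n \to \R^{1,n}$ is a homogeneous quadratic
polynomial. Let $A_\theta$ be the operator given by \eqref{eq:gen} and
\eqref{eq:cw} for $m = 0$ and the vector field $\theta$ along
$\{0\} \times \R^n$. We put
\[ \beta_\theta(f,f') := \mu^0(A_\theta f,f') + \mu^0(f,A_\theta f'). \]
Let $T^0_t$ be the massless boost flow on $\cD(\R^n_+)$, where
$\R^n_+ := \{x^1 > 0\}$. For $f \in \cD(\R^n_+)$ and small $\eps > 0$, we define
$f_\eps \in \cD(S)$ by
\begin{equation} \label{eq:scale}
f_\eps(\bx) := \big(\eps^{-\frac{n-1}{2}}u(\bx/\eps),\
\eps^{-\frac{n+1}{2}}v(\bx/\eps)\big).
\end{equation}

\begin{lemma} \label{lem:tangent}
For $b_t(f,f') := \mu(T_tf,T_tf') - \mu(f,f')$, we have
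\[ \lim_{\eps \to 0} \frac{b_t(f_\eps,f'_\eps)}{\eps}
= \int_0^t \beta_\theta(T^0_sf,T^0_sf')\,ds
\quad \mbox{ for } \quad f,f' \in \cD(\R^n_+). \]
This remains true if, on the left, $f$ and $f'$ are replaced by
$\eps$-dependent data converging to them in $C^\infty_c(\R^n_+)$.
\end{lemma}

\begin{proof}
We pull everything back by $x \mapsto \eps x$, divide the metric by $\eps^2$
and multiply the field by $\eps^{(n-1)/2}$. This preserves $\sigma$ and
$H_\xi$ and turns $f_\eps$ into $f$. We obtain a metric $g_\eps$, the mass
$\eps m$, a hypersurface $\Sigma_\eps$ converging to $\{x^0 = 0\}$, and the
vector field $h + \eps\theta + O(\eps^2)$ along $\Sigma_\eps$. Since the
coordinates are normal, $g_\eps$ differs from the Minkowski metric by
$O(\eps^2)$. Estimates for functions are meant locally uniformly with all
derivatives, and estimates for distributions uniformly on bounded sets of test
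functions.

Let $\mu_\eps$, $A_\eps$ and $T^\eps_t$ be the rescaled covariance, generator
and flow. Let $\mu^\flat_\eps$ be the covariance of the massless Minkowski
vacuum, expressed in Cauchy data on $\Sigma_\eps$, and let $A^\flat_\eps$ be the
generator of the boost $h$ on these data. By Lorentz invariance, $A^\flat_\eps$
is skew-symmetric for $\mu^\flat_\eps$. As \eqref{eq:gen} is linear in the
vector field and depends smoothly on the geometry,
\begin{equation} \label{eq:aeps}
A_\eps = A^\flat_\eps + \eps A_\theta + O(\eps^2).
\end{equation}

Next we show that
\begin{equation} \label{eq:mueps}
\mu_\eps = \mu^\flat_\eps + o(\eps).
\end{equation}
The rescaled two-point distribution is $\eps^{n-1}\Lambda(\eps x,\eps y)$. In
(H2) we use the frame obtained by orthonormalizing the coordinate frame. After
rescaling, we have $y = x + z + O(\eps^2)$ and $U_0 = 1 + O(\eps^2)$, so that the
term with $l = 0$ equals $R_0(y-x) + O(\eps^2)$. The terms with $l \geq 1$ are
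$O(\eps^2|\log\eps|)$, and the continuous remainder contributes
$O(\eps^{n-1})$, which is $o(\eps)$ because $n \geq 3$. Moreover, the solutions
of the rescaled equation and of the flat wave equation with the same data on
$\Sigma_\eps$ differ by $O(\eps^2)$. For a fixed cutoff $\chi(x^0)$, the same
then holds for the test functions $K(\chi\phi)$, whose supports stay in a fixed
compact set. This proves \eqref{eq:mueps}.

Since $\mu^\flat_\eps \to \mu^0$, we derive from \eqref{eq:aeps} and
\eqref{eq:mueps} that
\[ \beta_\eps := \mu_\eps(A_\eps\,\cdot,\cdot) + \mu_\eps(\cdot,A_\eps\,\cdot)
= \eps\beta_\theta + o(\eps). \]
On $\R^n_+$ the coefficients of $A_\eps$ converge to those of the generator of
$T^0$. Finite propagation speed and the continuous dependence of solutions of
wave equations on coefficients and data imply that $T^\eps_sf \to T^0_sf$ in
$C^\infty_c(\R^n_+)$, uniformly for $|s| \leq |t|$, and likewise for convergent
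data. The assertion now follows from
$b_t(f_\eps,f'_\eps) = \int_0^t \beta_\eps(T^\eps_sf,T^\eps_sf')\,ds$.
\end{proof}

\begin{lemma} \label{lem:skew}
Suppose that $\beta_\theta((u,0),f') = 0$ for all $u \in C^\infty_c(\R^n_+)$ and
$f' \in \cD(\R^n_+)$. Then $\theta(\bx) = k_a(0,\bx)$ for some
$a \in \R^{1,n}$. If $\zeta \neq \zeta_n$, then $a = 0$.
\end{lemma}

\begin{proof}
We write $\theta = q\,\partial_0 + Y$ with $Y$ tangent to $\R^n$, and
$\bz := \bx - \by$. The operator $\varpi^{-1} = (-\Delta)^{-1/2}$ has the kernel
$\gamma|\bz|^{1-n}$ with $\gamma > 0$. Off the diagonal,
$\varpi = -\Delta\varpi^{-1}$ therefore has the kernel
$-(n-1)\gamma|\bz|^{-n-1}$. By \eqref{eq:gen},
\[ \beta_\theta((u,0),(0,v))
= \la \Div(q\nabla u) + 2\zeta(\Delta q)u,\ \varpi^{-1}v\ra
+ \la u,\varpi(qv)\ra. \]
Off the diagonal, the kernel of this form is $\gamma|\bz|^{-n-1}$ times
\[ (n-1)\big(q(\bx) - \nabla q(\bx)\cdot\bz - q(\by)\big)
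+ 2\zeta(\Delta q)|\bz|^2 = -(n-1)q(\bz) + 2\zeta(\Delta q)|\bz|^2. \]
This polynomial vanishes. Hence $q(\bz) = -a^0|\bz|^2$ for some $a^0 \in \R$
with $(n-1-4n\zeta)a^0 = 0$.

For the operator $Y' := Y + 2\zeta\Div Y$, we have
\[ \beta_\theta((u,0),(u',0)) = \la Y'u,\varpi u'\ra + \la u,\varpi Y'u'\ra. \]
The vanishing of its kernel off the diagonal means that
\[ (n+1)(Y(\bx)-Y(\by))\cdot\bz
= (1-2\zeta)(\Div Y(\bx) + \Div Y(\by))|\bz|^2. \]
For $\by \to \bx$ we see that the symmetric part of $dY$ equals
$\frac{2(1-2\zeta)}{n+1}(\Div Y)\mathbf 1$. So $Y$ is a homogeneous quadratic
conformal vector field, that is,
$Y(\bx) = 2(\ba\cdot\bx)\bx - |\bx|^2\ba$ for some $\ba \in \R^n$. Taking traces
gives $(n-1-4n\zeta)\Div Y = 0$, and $\Div Y = 2n\,\ba\cdot\bx$. The assertion
follows with $a := (a^0,\ba)$.
\end{proof}

\subsection{Hilbert--Schmidt forms near the edge}

We now use a chart of $\Sigma$ in which $S$ is given by $x^1 > 0$. Let $F$ be a
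compact subset of the hyperplane $\{x^1 = 0\}$ inside this chart. For $p \in F$
and $f \in \cD(\R^n_+)$, we define $f_{p,\eps} \in \cD(S)$ by \eqref{eq:scale} in
this chart, with $\bx - p$ in place of $\bx$ on the right.

\begin{lemma} \label{lem:hs}
Let $b$ be a Hilbert--Schmidt form on $(\cD(S),\mu)$ and let $f = (u,0)$ and
$f'$ belong to $\cD(\R^n_+)$. For sufficiently small $\eps_0 > 0$, we have
\[ \int_F \int_0^{\eps_0} |b(f_{p,\eps},f'_{p,\eps})|^2\,
\frac{d\eps}{\eps^n}\,dp < \infty. \]
\end{lemma}

\begin{proof}
By (H1), the numbers $\mu(f'_{p,\eps},f'_{p,\eps})$ are bounded. For an
orthonormal basis $(\psi_l)$ of $V$ we thus have
$|b(f_{p,\eps},f'_{p,\eps})|^2 \leq C\sum_l |b(f_{p,\eps},\psi_l)|^2$. Again by
(H1), and by the Hahn--Banach Theorem, there are
$\eta_l \in H^{-1/2}(\R^n)$ with
\[ b(f_{p,\eps},\psi_l) = \eta_l(u_{p,\eps}) \quad \mbox{ and } \quad
\sum_l \|\eta_l\|_{H^{-1/2}}^2 \leq C\|b\|_2^2. \]
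The Fourier transform of $u_{p,\eps}$ is
$\eps^{(n+1)/2}e^{-ik\cdot p}\,\widehat u(\eps k)$. We apply Plancherel's
Theorem in $p \in \R^{n-1}$ and the Cauchy--Schwarz inequality in $k_1$. As
$\int |\widehat u(\eps k)|\,dk_1 \leq C/\eps$, this yields
\[ \int_{\R^{n-1}} |\eta_l(u_{p,\eps})|^2\,dp
\leq C\eps^n \int_{\R^n} |\widehat u(\eps k)|\,|\widehat\eta_l(k)|^2\,dk. \]
Finally, $\int_0^1 |\widehat u(\eps k)|\,d\eps \leq C(1+|k|)^{-1}$. So the
integral in question is at most $C\sum_l \|\eta_l\|_{H^{-1/2}}^2$.
\end{proof}

\subsection{The obstruction}

Recall that $\partial S$ is {\it totally umbilic} in $M$ if its vector-valued
second fundamental form is $\mathrm{II}(y,y) = |y|^2\mathbf H$ for a normal
field $\mathbf H$, and {\it totally geodesic} if $\mathrm{II} = 0$.

\begin{theorem} \label{thm:main}
Let $\dim M \geq 4$ and let $\xi$ be a normal boost field on $S$, for instance a
modular one. Then, for every $p \in \partial S$, there is an $a \in \Pi$ such
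that
\[ \xi = h + k_a + O(|x|^3) \quad \mbox{ along } \quad \overline S \]
in normal coordinates at $p$. So the blow-up of $\xi$ is tangent to the geodesic
\eqref{eq:geo}. In particular, $\partial S$ is totally umbilic in $M$. If
$\zeta \neq \zeta_n$, then $a = 0$ and $\partial S$ is totally geodesic.
\end{theorem}

\begin{proof}
Since $\alpha_{-t}$ extends to an automorphism of $\cM(S)$, the quasifree states
$\omega \circ \alpha_{-t}$ and $\omega$ on the Weyl algebra of $\cD(S)$ are
quasi-equivalent. By Theorem~\ref{thm:ay}, each $b_t$ is Hilbert--Schmidt. We
apply Lemma~\ref{lem:hs} for rational $t$, and for $u$ and $f'$ in countable
dense sets of test functions. For almost every $p$, all the corresponding
integrals
\[ \int_0^{\eps_0} \Big|\frac{b_t(f_{p,\eps},f'_{p,\eps})}{\eps}\Big|^2
\eps^{2-n}\,d\eps, \qquad f = (u,0), \]
are then finite.

Fix such a point $p$. Let $\Psi$ be the transition map from the chart $\bx$ of
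Lemma~\ref{lem:tangent} to the chart of Lemma~\ref{lem:hs}, centered at $p$.
Then $f_{p,\eps}$ is obtained by \eqref{eq:scale} from the data
$\bx \mapsto f(\Psi(\eps\bx)/\eps)$. These converge in $C^\infty_c(\R^n_+)$ to
$\tilde f := f \circ d\Psi(0)$. By Lemma~\ref{lem:tangent}, the quotient under
the integral has a limit for $\eps \to 0$. As $\eps^{2-n}$ is not integrable at
$0$, this limit vanishes:
\[ \int_0^t \beta_\theta(T^0_s\tilde f,T^0_s\tilde f')\,ds = 0. \]
Dividing by $t$ and passing to $t \to 0$, we get
$\beta_\theta(\tilde f,\tilde f') = 0$. By density, Lemma~\ref{lem:skew}
applies. Hence $\theta_p = k_a(0,\cdot)$ for some $a \in \R^{1,n}$, with $a = 0$
if $\zeta \neq \zeta_n$. This is a closed condition, and $\theta_p$ is
continuous in $p$ for a local choice of frames. So it holds for every
$p \in \partial S$.

Near $p$, the edge is a graph over $y = (x^2,\ldots,x^n)$. The Christoffel
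symbols vanish at $p$, so that this graph is given by
$(x^0,x^1) = \frac12\mathrm{II}(y,y) + O(|y|^3)$. Since $\xi$ vanishes on it,
the quadratic terms in \eqref{eq:theta} lead to
\[ \tfrac12\mathrm{II}^1(y,y)\,e_0 + \tfrac12\mathrm{II}^0(y,y)\,e_1
+ 2\la a,y\ra y - |y|^2a = 0. \]
Taking the scalar product with $y$ shows that $a \in \Pi$. The components in
$\Pi$ now give $\mathrm{II}(y,y) = 2|y|^2(a^1e_0 + a^0e_1)$.
\end{proof}

\begin{remark}
Local corrections of lower order do not remove the obstruction. Suppose we add to
$c$ and $w$ in \eqref{eq:ham} smooth functions $c'$ and $w'$ on $\overline S$,
with $c' = 0$ on the edge. Then $A_\theta$ changes by the constant $w'(p)$ and
the linear part of $c'$. Both polynomial identities in the proof of
Lemma~\ref{lem:skew} change by multiples of $|\bz|^2$. So they still imply that
$\theta = k_a(0,\cdot)$, and the edge is still totally umbilic.
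\end{remark}

\begin{cor} \label{cor:mink}
Let $M = \R^{1,n}$ with $n \geq 3$, and let $\Sigma$ be any smooth spacelike
Cauchy surface. If $S \neq \emptyset$ carries a normal boost field, then
$\zeta = \zeta_n$ and every component of $\partial S$ is a round sphere in a
spacelike hyperplane. If $\partial S$ is connected, then $S$ is a Cauchy surface
of a double cone.
\end{cor}

\begin{proof}
Each component of the edge is compact, totally umbilic and of dimension at
least $2$. By Codazzi's equation, $\mathbf H$ is parallel in the normal bundle.
Hence $\varkappa := \la\mathbf H,\mathbf H\ra$ is constant, and so is
$\mathbf H + \varkappa x$ by Weingarten's equation. The coordinate functions
satisfy $\Delta x = (n-1)\mathbf H$ and are not all constant, so that compactness
forces $\varkappa > 0$. In particular $\mathbf H \neq 0$, and thus
$\zeta = \zeta_n$. The timelike unit normal orthogonal to $\mathbf H$ is parallel
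and has vanishing shape operator, so it is constant. The component is therefore
a sphere of radius $\varkappa^{-1/2}$ in a spacelike hyperplane. As $\Sigma$ is
a graph over this hyperplane, the last assertion follows.
\end{proof}

\begin{example}
Let $S \subseteq \{0\} \times \R^3$ be a solid ellipsoid which is not a ball.
For any mass and coupling, any Cauchy surface through $\partial S$ and any boost
field, the flow of $H_\xi$ is not the modular group of a normal state or weight
on the local algebra.
\end{example}

\section{Modular boost fields in low dimensions}
\label{sec:3}

We now turn to the converse. In this section $M = \R^{1,n}$ with $n \leq 3$,
the mass $m$ is positive, $S \neq \emptyset$ lies in $\{0\} \times \R^n$, and
the boost field $\xi = N\partial_0$ is {\it time-symmetric}, i.e., $X = 0$. Note
that $N$ is comparable to the distance from the edge. With $w$ from
\eqref{eq:cw}, the potential energy is given by the form
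\[ Q(u) := \int_S (N|\nabla u|^2 + wu^2), \qquad u \in C^\infty_c(S). \]

\begin{definition}
We call $\xi$ {\it stable} if $Q(u) \geq \delta_0\int_S Nu^2$ for some
$\delta_0 > 0$.
\end{definition}

\begin{remark} \label{rem:stable}
(a) If $\zeta\Delta N \leq 0$, then $\xi$ is stable. For the minimal coupling
$\zeta = 0$, stability is therefore automatic.

(b) From $\Div(N\nabla N) = 1 + O(N)$ and integration by parts we obtain
$\int u^2 \leq C\int N(|u||\nabla u| + u^2)$. So every $\xi$ is stable for large
$m$, and for stable $\xi$ the form $Q$ is equivalent to
$\int N(|\nabla u|^2 + u^2)$.
\end{remark}

\begin{theorem} \label{thm:exist}
Let $\xi = N\partial_0$ be a stable boost field on $S$.
\begin{itemize}
\item[\rm(a)] If $n \leq 2$, then $\xi$ is modular.
\item[\rm(b)] If $n = 3$, then $\xi$ is modular if and only if
$\zeta = \frac16$ and $\Hess N$ is a multiple of the identity at every point of
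$\partial S$.
\end{itemize}
\end{theorem}

The conditions in (b) are necessary by Theorem~\ref{thm:main} and
Corollary~\ref{cor:mink}. For the rest of the proof we assume that they hold
whenever $n = 3$.

\subsection{Two euclidean models}

Let $M_0 := \{(s,\bx) \in \R^{n+1} \colon s \geq 0\}$. To define a second
manifold, we collapse in $(\R/2\pi\Z) \times \overline S$ each circle over a
point of $\partial S$. The result is a closed manifold $\widehat M$. Its
coordinates near the edge are $(N\sin\tau,N\cos\tau,y)$, where
$\tau \in [-\pi,\pi]$ is the angle and $y$ is the point of $\partial S$ nearest
to $\bx$. The metric
\[ g_N := N^2d\tau^2 + d\bx^2 \]
is uniformly equivalent to a smooth one. Let
$M_1 := \{0 \leq \tau \leq \pi\} \subseteq \widehat M$. We consider
$\overline S$ as a part of the boundary of both $M_0$ and $M_1$, given by
$s = 0$ and $\tau = 0$, respectively. On the real Sobolev spaces
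$\cK_j := H^1(M_j)$ we use the scalar products
\begin{align*}
\cE_0(U,Z) &:= \int_{M_0} (\nabla U\cdot\nabla Z + m^2UZ)\,ds\,d\bx, \\
\cE_1(U,Z) &:= \int_{M_1} \Big(\la dU,dZ\ra_{g_N} + \frac wN UZ\Big)N\,d\tau\,d\bx.
\end{align*}
The edge has codimension $2$, so that smooth functions vanishing near it are
dense in both spaces. By Remark~\ref{rem:stable}(b), $\cE_1$ is equivalent to
the usual scalar product of $H^1(M_1)$.

Let $\cK_j^\circ \subseteq \cK_j$ be the subspace of functions with vanishing
boundary values. For $(u,v) \in \cD(S)$, let $P_ju \in (\cK_j^\circ)^\perp$ be
the function whose boundary values are $u$, extended by zero. We define
$G_jv \in (\cK_j^\circ)^\perp$ by
\[ \cE_j(G_jv,Z) = \int_S vZ \quad \mbox{ for } \quad Z \in \cK_j. \]
Since $\cE_j(G_jv,P_ju) = \int_S uv$, we obtain one-particle maps
\[ L_j \colon \cD(S) \to \cK_j \otimes_\R \C, \qquad L_j(u,v) := P_ju + iG_jv. \]

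\begin{lemma} \label{lem:kms}
The state defined by $L_0$ is the vacuum. The state defined by $L_1$ is a KMS
state for $(\alpha_t)_{t \in \R}$ at inverse temperature $2\pi$.
\end{lemma}

\begin{proof}
The first assertion follows from $P_0u = e^{-s\varpi}u$ and
$G_0v = \varpi^{-1}e^{-s\varpi}v$.

Let $B^2$ be the Friedrichs operator of the form $Q$ on $L^2(S,N^{-1}d\bx)$. By
stability, its positive square root $B$ is injective. With the scalar product of
this space,
\[ \cE_1(U,U) = \int_0^\pi (\|\partial_\tau U\|^2 + \|BU\|^2)\,d\tau \]
on a dense subspace of $\cK_1$. Hence
$P_1u = \frac{\sinh((\pi-\tau)B)}{\sinh(\pi B)}u$, and this function has the
energy $\la u,B\coth(\pi B)u\ra$. The least energy of a function with value $z$
at $\tau = 0$ and free values at $\tau = \pi$ is $\la z,B\tanh(\pi B)z\ra$.
Therefore
\begin{align*}
\cE_1(G_1v,G_1v) &= \sup_z \big(2\la Nv,z\ra - \la z,B\tanh(\pi B)z\ra\big) \\
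&= \la Nv,B^{-1}\coth(\pi B)Nv\ra,
\end{align*}
and in particular the last expression is finite. The one-particle map
$\Gamma(u,v) := B^{1/2}u + iB^{-1/2}Nv$ thus satisfies
\[ \mu_1(f,f) = \|\coth(\pi B)^{1/2}\,\Gamma f\|^2. \]
By \eqref{eq:gen} we have $\dot u = Nv$ and $\ddot u = -B^2u$, so that
$\Gamma T_{-t} = e^{itB}\Gamma$. This identifies $\mu_1$ as the covariance of the
quasifree KMS state at inverse temperature $2\pi$
(\cite[\S\S 5.2.5, 5.3.1]{BR97}).
\end{proof}

\subsection{Comparison of the two models}

We put $\ell := 1$ for $n \leq 2$ and $\ell := 2$ for $n = 3$. Let $\delta$
denote the distance from $\overline S$ in $\R^{n+1}$. The following proposition
is proved in the appendix.

\begin{proposition} \label{prop:comp}
There are a bi-Lipschitz $C^1$-diffeomorphism $\Phi$ from a neighborhood of
$\overline S$ in $M_1$ onto a bounded neighborhood $\cO$ of $\overline S$ in
$M_0$, and a Lipschitz function $\Omega \geq \frac12$ on the domain of $\Phi$,
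with the following properties.
\begin{itemize}
\item[\rm(i)] On $\overline S$ we have $\Phi = \mathrm{id}$ and $\Omega = 1$. If
we use $\Phi$ to consider $N$ and $\tau$ as functions on $\cO$, then $\delta$ is
comparable to $N\tau$, and the distance from $\partial S$ is comparable to $N$.
\item[\rm(ii)] Put $\Theta U := \Omega\cdot(U \circ \Phi)$. For $U,Z \in \cK_0$
with compact support in $\cO$, we have
$\cE_1(\Theta U,\Theta Z) = \cE_0(U,Z) + \cR(U,Z)$, where
\[ \cR(U,Z) := \int_\cO \big((D\nabla U)\cdot\nabla Z + \rho\,UZ\big) \]
for a matrix function $D$ and a function $\rho$ with $|D| \leq CN^\ell\tau^2$ and
$|\rho| \leq CN^{\ell-2}$.
\end{itemize}
\end{proposition}

For $n = 3$ the function $\rho$ is bounded, and for $n \leq 2$ it lies in
$L^r(\cO)$ for every $r < 2$. By the Sobolev inequality, $\cR$ is a bounded form
on all of $\cK_0$.

\begin{lemma} \label{lem:error}
Let $\cU \subseteq \cK_0$ be the closure of either $P_0C^\infty_c(S)$ or
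$G_0C^\infty_c(S)$.
\begin{itemize}
\item[\rm(i)] If $\psi \in C^\infty(M_0)$ vanishes near $\overline S$ and is
constant outside a compact set, then $\cU \to \cK_0$, $U \mapsto \psi U$, is
Hilbert--Schmidt.
\item[\rm(ii)] The form $\cR$ is Hilbert--Schmidt on $\cU \times \cK_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $U \in \cU$ extends by odd, resp., even reflection to a solution of
$\Delta U = m^2U$ on $\R^{n+1} \setminus \overline S$. The function
$|\nabla U|^2 + m^2U^2$ is subharmonic there, hence at most
$C\delta^{-n-1}\cE_0(U,U)$. This bounds the norms of the evaluation functionals
on $\cU$. For an orthonormal basis $(U_l)$ of $\cU$ we thus have
\begin{equation} \label{eq:eval}
\sum_l (|\nabla U_l|^2 + m^2U_l^2) \leq C\delta^{-n-1}.
\end{equation}

(i) In both cases $\cE_0(U,\psi^2U) = 0$, so that
$\cE_0(\psi U,\psi U) = \int |\nabla\psi|^2U^2$. Now \eqref{eq:eval} applies.

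(ii) By \eqref{eq:eval}, the squared Hilbert--Schmidt norm of the gradient term
is at most
\[ \sum_l \int_\cO |D\nabla U_l|^2 \leq C\int_\cO |D|^2\delta^{-n-1}
\leq C\int_S\int_0^\pi N^{2\ell-n}\tau^{3-n}\,d\tau\,d\bx < \infty. \]

For the other term, let $E > 0$ be the decaying fundamental solution of
$m^2-\Delta$ on $\R^{n+1}$, and let $x \mapsto \bar x$ be the reflection in
$\{s = 0\}$. The Green functions of $\cK_0$ and $\cK_0^\circ$ are
$E(x-y) \pm E(x-\bar y)$. So the space $(\cK_0^\circ)^\perp \supseteq \cU$ has
the reproducing kernel $2E(x-\bar y)$. If $\rho$ is cut off to $\{s > \eps\}$,
the squared Hilbert--Schmidt norm of $\int \rho\,UZ$ on
$(\cK_0^\circ)^\perp \times \cK_0$ therefore equals
\[ 2\iint \rho(x)\rho(y)\big(E(x-y) + E(x-\bar y)\big)E(x-\bar y)\,dx\,dy. \]
As $E(x-\bar y) \leq E(x-y)$, Fatou's Lemma reduces the assertion to
\[ \iint_{\cO\times\cO} |\rho(x)\rho(y)|\,E(x-y)E(x-\bar y)\,dx\,dy < \infty. \]
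For $n \leq 2$ this follows from Young's inequality, because $\rho \in L^{8/5}$
and $E^2 \in L^{4/3}$. For $n = 3$ we have $E(x) \leq C|x|^{-2}$ and
$|x-\bar y| \geq \max(s,|x-y|)$, where $x = (s,\bx)$. The integrand is then at
most $Cs^{-1/2}|x-y|^{-7/2}$, which is integrable over $\cO \times \cO$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:exist}}]
We choose smooth functions $\chi,\chi_1$ with compact support in $\cO$ such that
$\chi = 1$ near $\overline S$ and $\chi_1 = 1$ near $\supp\chi$. They define
bounded operators
\[ \Xi \colon \cK_0 \to \cK_1, \quad U \mapsto \Theta(\chi U),
\quad \mbox{ and } \quad
\Xi' \colon \cK_1 \to \cK_0, \quad Y \mapsto \chi_1\Theta^{-1}Y. \]
Both preserve the boundary values on $S$ and the vanishing of boundary values
outside of $S$, and $\Xi'\Xi U = \chi U$. We write $\equiv$ for equality modulo
Hilbert--Schmidt forms or operators. For $U \in \cU$ and $Y \in \cK_1$,
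Proposition~\ref{prop:comp} and Lemma~\ref{lem:error} give
\begin{equation} \label{eq:adj}
\cE_1(\Xi U,Y) = (\cE_0 + \cR)(\chi U,\Xi'Y) \equiv \cE_0(U,\Xi'Y).
\end{equation}
This means that $\Xi \equiv (\Xi')^*$ on $\cU$.

The definition of $G_j$ implies that $(\Xi')^*G_0 = G_1$, so that
$\Xi G_0 \equiv G_1$. Next, $\Xi P_0u$ has the same boundary values as $P_1u$.
Hence $\Xi P_0u - P_1u$ is the orthogonal projection of $\Xi P_0u$ to
$\cK_1^\circ$. Since $\Xi'\cK_1^\circ \subseteq \cK_0^\circ$, the projection of
$(\Xi')^*P_0u$ to $\cK_1^\circ$ vanishes, and we obtain $\Xi P_0 \equiv P_1$.
After complexification, $L_1 - \Xi L_0$ is therefore Hilbert--Schmidt on $V$.

Now let $\psi$ be as in Lemma~\ref{lem:error}(i), with $\psi = 1$ near
$\supp(1-\chi)$. For $U \in \cU$ and $Z \in \cK_0$, \eqref{eq:adj} yields
\[ \cE_1(\Xi U,\Xi Z) \equiv \cE_0(U,\chi Z)
= \cE_0(U,Z) - \cE_0(\psi U,(1-\chi)Z) \equiv \cE_0(U,Z). \]
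So $(\Xi^*\Xi-1)L_0$ is Hilbert--Schmidt as well.

The elements of $V \subseteq H^{1/2}(\R^n) \oplus H^{-1/2}(\R^n)$ are supported
in $\overline S$. An element in the radical of $\sigma$ vanishes on $S$. It is
zero, because a smooth hypersurface supports no non-zero distribution of class
$H^{-1/2}$. By Lemma~\ref{lem:crit}, the KMS state from Lemma~\ref{lem:kms} is
quasi-equivalent to the vacuum on $\cD(S)$. The von Neumann algebra of its GNS
representation is thus canonically isomorphic to $\cM(S)$. On this algebra the
KMS state extends to a faithful normal state, whose modular group extends
$(\alpha_{-2\pi t})_{t \in \R}$ (\cite[\S 5.3.1]{BR97}).
\end{proof}

\begin{cor} \label{cor:class}
Consider the free scalar field of mass $m \geq 0$ on $\R^{1,3}$. Let
$\cO_S$ be the domain of dependence of a non-empty relatively compact open subset
$S$ of a smooth spacelike Cauchy surface, with smooth connected edge. Then some
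Cauchy surface of $\cO_S$ of this kind carries a modular boost field if and only
if $\cO_S$ is a double cone and $\zeta = \frac16$.
\end{cor}

\begin{proof}
Necessity follows from Corollary~\ref{cor:mink}. Conversely, on the ball of
radius $r$ we take $N(\bx) = (r^2-|\bx|^2)/2r$. Its Hessian is scalar and
$\Delta N < 0$, so that Theorem~\ref{thm:exist} applies for $m > 0$. For $m = 0$
the assertion is the Hislop--Longo Theorem (\cite{HL82}).
\end{proof}

\section{Open problems}
\label{sec:4}

\begin{prob}
Theorem~\ref{thm:exist} only covers time-symmetric boost fields on hyperplanes.
Determine the modular boost fields for $d \leq 4$ when $X \neq 0$ or $\Sigma$ is
curved. In view of \cite{He96} and \cite{TV99}, one should expect additional
conditions in the interior of $S$.
\end{prob}

\begin{prob}
The proof of Theorem~\ref{thm:main} uses only the first correction to the scaling
limit at the edge. Does its conclusion, that the edge is totally umbilic, hold
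for every theory in dimension $d \geq 4$ whose scaling limit is a conformal field
theory with non-zero stress tensor? This would require a substitute for the
Hilbert--Schmidt criterion.
\end{prob}

\appendix

\section{Comparison of the euclidean geometries}

Here we construct the map $\Phi$ used in Section~\ref{sec:3}.

\begin{proof}[Proof of Proposition~{\rm\ref{prop:comp}}]
We put $\lambda := 0$ for $n \leq 2$ and $\lambda := \frac13\Delta N$ for
$n = 3$. In both cases
\begin{equation} \label{eq:hess}
\Hess N = \lambda\mathbf 1 + O(N^{\ell-1}) \quad \mbox{ and } \quad
|\nabla N|^2 = 1 + 2\lambda N + O(N^\ell).
\end{equation}
For $n = 3$, the first relation is our assumption. It implies the second, because
$|\nabla N|^2 - 1 - 2\lambda N$ vanishes on the edge together with its gradient.

\medskip
{\bf Step 1:} (The diffeomorphism) We define
\[ \kappa := 1-\cos\tau, \qquad \Omega := 1 - \lambda N\kappa, \qquad
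z := (\sin\tau,-\kappa\nabla N) \in \R^{n+1} \]
and
\[ \Phi \colon \widehat M \to \R^{n+1}, \qquad
\Phi(\tau,\bx) := (0,\bx) + \Omega Nz. \]
Along $\{\tau = 0\}$, the map $\Phi$ is the identity and its differential is
invertible. Near the edge we have $\bx = y + N\mathbf n(y) + O(N^2)$ and
$\nabla N = \mathbf n(y) + O(N)$, where $\mathbf n$ is the inner unit normal.
Hence
\[ \Phi = \big(N\sin\tau,\ y + N\cos\tau\,\mathbf n(y)\big) + N^2\Phi_1, \]
where $\Phi_1$ is a smooth function of $(\tau,N,y)$. In the coordinates of
$\widehat M$, the first summand is a local diffeomorphism. The second is of class
$C^1$, with vanishing differential on the edge.

So $\Phi$ is a local $C^1$-diffeomorphism at every point of the compact set
$\overline S$, on which it is injective. It therefore maps a neighborhood of
$\overline S$ diffeomorphically onto a neighborhood of $\overline S$. We shrink
it so that $\Phi$ is bi-Lipschitz and $\Omega \geq \frac12$. The first component
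of $\Phi$ is $\Omega N\sin\tau$, so that $M_1$ corresponds to $M_0$. In
$\widehat M$ the distances from $\overline S$ and from $\partial S$ are
comparable to $N|\tau|$ and $N$, and $\Omega$ is Lipschitz. This proves (i).

\medskip
{\bf Step 2:} (The metric) We write $\approx$ for equality modulo
$O(N^\ell\tau^2)$, and we put $N_i := \partial_iN$ and
$\dot z := \partial_\tau z$. From \eqref{eq:hess} we obtain
\[ \Omega^{-1}\partial_i\Phi \approx e_i + \Omega N_iz
\quad \mbox{ and } \quad
(\Omega N)^{-1}\partial_\tau\Phi \approx \dot z - \lambda N\sin\tau\,z. \]
Further, $z\cdot e_i = -\kappa N_i$, $\dot z\cdot e_i = -N_i\sin\tau$, and
\[ \Omega|z|^2 \approx 2\kappa, \qquad
|\dot z|^2 \approx 1 + 2\lambda N\sin^2\tau, \qquad
z\cdot\dot z \approx (1 + 2\lambda N\kappa)\sin\tau. \]
This leads to
\begin{align*}
(e_i + \Omega N_iz)\cdot(e_j + \Omega N_jz)
&= \delta_{ij} + \Omega N_iN_j(\Omega|z|^2 - 2\kappa) \approx \delta_{ij}, \\
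|\dot z - \lambda N\sin\tau\,z|^2
&\approx 1 + 2\lambda N\sin^2\tau - 2\lambda N\sin^2\tau = 1,
\end{align*}
and the mixed product is
\begin{align*}
&(\dot z - \lambda N\sin\tau\,z)\cdot(e_i + \Omega N_iz) \\
&\qquad \approx N_i\sin\tau\,\big({-1} + \lambda N\kappa
+ \Omega(1 + 2\lambda N\kappa) - 2\lambda N\kappa\big) \approx 0.
\end{align*}
Thus the pullback of the euclidean metric by $\Phi$ equals $\Omega^2g_N$, up to a
relative error $O(N^\ell\tau^2)$.

\medskip
{\bf Step 3:} (The energy forms) For $n \leq 2$ we have $\Omega = 1$ and
$w/N = O(N^{-1})$, so that (ii) follows from Step 2 by a change of variables.

Let $n = 3$. By density we may assume that $U' := U \circ \Phi$ and
$Z' := Z \circ \Phi$ are smooth and vanish near the edge. Since
$\partial_\tau\Omega = 0$ for $\tau \in \{0,\pi\}$, integration by parts gives
\[ \cE_1(\Omega U',\Omega Z')
= \int_{M_1} \Big(\Omega^2\la dU',dZ'\ra_{g_N}
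+ \Big(\Omega^2\frac wN - \Omega\Delta_{g_N}\Omega\Big)U'Z'\Big)N\,d\tau\,d\bx. \]
As $\dim M_1 = 4$, the first term is the Dirichlet form of the metric
$\Omega^2g_N$. By Step 2 it equals $\int ((1+D)\nabla U)\cdot\nabla Z$ with
$D = O(N^2\tau^2)$. For the second term we compute
\[ \Delta_{g_N}\Omega = N^{-2}\partial_\tau^2\Omega + N^{-1}\Div(N\nabla\Omega)
= -\frac{\lambda(\cos\tau + \kappa)}{N} + O(1) = -\frac\lambda N + O(1). \]
On the other hand, $\zeta = \frac16$ implies that $w/N = m^2 - \lambda/N$. In
view of $\Omega = 1 + O(N)$, the singular terms cancel. The coefficient of $U'Z'$
is therefore bounded, which proves (ii).
\end{proof}

\end{document}
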